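\documentclass[11pt,letterpaper]{amsart}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
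\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Flags and the Steinberg homology of symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Miller--Pal--Patzt that, over any
Dedekind domain, the Steinberg homology of the symplectic groups is a comodule
algebra over the Steinberg homology of the general linear groups. The product
shuffles flags and the coaction cuts them. A single argument yields both the
Hopf algebra and its comodule algebra, and it needs neither a presentation of
the Steinberg modules nor a spectral sequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our aim is to prove, by a short and self-contained argument, a theorem of
Miller--Pal--Patzt \cite{MPP} on the homology of symplectic groups with
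Steinberg coefficients. We begin by introducing these homology groups.

\subsection{Steinberg homology}
Fix a Dedekind domain $R$ with fraction field $F$, and a coefficient field
$\bk$ of any characteristic. For a projective $R$-module $P$ of rank $n$, let
$\cT(P)$ be the order complex of the nonzero proper subspaces of
$P\otimes_R F$. For a symplectic $R$-module $W$ of rank $2n$, let
$\cT^\omega(W)$ be the order complex of the nonzero isotropic subspaces of
$W\otimes_R F$. The Steinberg modules are the top homology groups
\[
\St(P)=\widetilde H_{n-2}(\cT(P);\bk)
\quad\text{and}\quad
\St^\omega(W)=\widetilde H_{n-1}(\cT^\omega(W);\bk).
\]
Both are taken to be $\bk$ when $n=0$. Set
\[
\bB_{n,i}=\bigoplus_{[P]}H_i(\GL(P);\St(P))
\quad\text{and}\quad
\bA_{n,i}=H_i(\Sp_{2n}(R);\St^\omega(R^{2n})),
\]
where $[P]$ runs over the isomorphism classes of projective modules of rank
$n$. When $R$ is a number ring and $\bk=\Q$, Borel--Serre duality \cite{BS}
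identifies $\bA_{n,i}$ with $H^{\nu-i}(\Sp_{2n}(R);\Q)$, where $\nu$ is the
virtual cohomological dimension.

\subsection{Comodule algebras and symplectic groups}
Let $\bB=\bigoplus_{n,i}\bB_{n,i}$ and $\bA=\bigoplus_{n,i}\bA_{n,i}$. As in
\cite{MPP}, interchanging elements of bidegrees $(m,i)$ and $(n,j)$ introduces
the sign $(-1)^{mn+ij}$. A \emph{comodule algebra} over $\bB$ is an algebra
$\bA$ with a coassociative, counital coaction $\bA\to\bB\otimes\bA$ that is a
homomorphism of unital algebras.

\begin{theorem}[{Miller--Pal--Patzt \cite[Theorem 1.1]{MPP}}]\label{main}
For every Dedekind domain $R$ and every field $\bk$, the space $\bB$ is a
graded-commutative Hopf algebra, and $\bA$ is a graded-commutative comodule
algebra over $\bB$.
\end{theorem}

The Hopf algebra $\bB$ was discovered by Ash--Miller--Patzt \cite{AMP} and by
Brown--Chan--Galatius--Payne \cite{BCGP}. Kupers--Rudenko--Sierra \cite{KRS}
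describe the underlying duoidal bialgebra of Steinberg modules. Building on
these works, Miller--Pal--Patzt define the symplectic product and coaction on
apartment classes. They check that these maps respect each relation in a
presentation of $\St^\omega$ due to Pal \cite{Pal} and T\'oth \cite{Toth}, and
they pass to homology through duoidal categories and Shapiro's lemma.

\begin{remark}
For $R=\Z$ and $\bk=\Q$ there is a second construction, by Pal--Payne
\cite[Theorem 1.4]{PPaction}. It uses a symplectic Waldhausen construction,
edgewise subdivision and filtered homotopies, and it identifies $\bA$ with the
first page of a spectral sequence.
\end{remark}

\subsection{Shuffling and cutting flags}
A Steinberg module is a top homology group, so it is a subspace of the vector
space spanned by the maximal flags. Two flags can be shuffled, and a flag can
be cut at one of its members. These operations are defined on a basis, so
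there are no relations to check. They obey the usual identities for shuffling
and deconcatenating words, and a few lines show that they preserve cycles. With
suitable models for the groupoids of modules, the same operations make the bar
complexes into a strict simplicial bialgebra and a strict simplicial comodule
algebra. Taking homology proves Theorem~\ref{main}.

Regarding a projective module as a module with the zero form lets us treat
$\bB$ and $\bA$ together, so we do not assume the earlier results on $\bB$.
Beyond the definition of group homology, the inputs are Steinitz's theorem on
projective modules and the Eilenberg--Zilber and K\"unneth theorems.

The two operations are not new. Shuffle products of flags appear, for example,
in work of Yuzvinsky \cite{Yuz}, and Pal--Payne describe the Steinberg products
in this way in \cite[Section 3.1]{PPcompare} and \cite[Section 2.3]{PPaction}.
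Projections from the Steinberg module of a group to that of a Levi subgroup go
back to Reeder \cite{Reeder}. Miller--Pal--Patzt observe in
\cite[Section 6.2]{MPP} that iterating their coaction gives the inclusion of
$\St^\omega$ into the span of the maximal flags. Our contribution is to start
from this inclusion and to derive the whole structure from it.

\subsection{Overview}
Section~\ref{SecReview} describes the Steinberg modules as spaces of cycles.
Section~\ref{SecFlags} treats shuffles and cuts, and Section~\ref{SecHomology}
deduces Theorem~\ref{main}. Section~\ref{SecCompare}, which is not needed for
the proof, shows that our structure maps are those of \cite{MPP}.

\section{Review of Steinberg modules}\label{SecReview}

Here we set up a common language for the two families of groups. Tensor
products without a subscript are over $\bk$.

\subsection{Linear and symplectic modules}

\begin{definition}
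A \emph{linear module} is a finitely generated projective $R$-module with the
zero bilinear form. A \emph{symplectic module} is a finitely generated
projective $R$-module with an alternating form $\omega$ that is perfect, that
is, identifies the module with its dual. The \emph{height} of a linear module
is its rank, and the height of a symplectic module is half its rank. Let $\cL$
and $\cS$ be the groupoids of linear and of symplectic modules. The letter
$\cG$ stands for either one, and $\oplus$ is the orthogonal sum in $\cG$.
\end{definition}

Since $R$ is Dedekind, a submodule of $X\in\cG$ is a summand exactly when the
quotient is torsion-free. Hence the summands of $X$ correspond to the subspaces
of $X\otimes_R F$. We regard an isotropic summand $J$ of $X$ as an object of
$\cL$. If $X$ is linear, then every summand is isotropic and $J^\perp/J=X/J$.

\begin{lemma}\label{modules}
Let $X\in\cG$ have height $n$.
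\begin{enumerate}
\item If $J$ is an isotropic summand of rank $r$, then $J^\perp/J$ is an object
of $\cG$ of height $n-r$.
\item If $X$ is symplectic, then it is isomorphic to $R^{2n}$ with the standard
form.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for linear $X$, so let $X$ be symplectic. The surjection
$X\cong X^*\to J^*$ has kernel $J^\perp$, which is therefore a summand of rank
$2n-r$. Likewise $J^{\perp\perp}$ is a summand of rank $r$ containing $J$, so
it equals $J$. Thus $J^\perp/J$ is projective of rank $2(n-r)$ and injects into
its dual. A functional on $J^\perp$ that kills $J$ extends to $X$, so it is
$\omega(-,v)$ for some $v$, and $v\in J^\perp$. Hence the form on $J^\perp/J$
is perfect.

(2) By Steinitz's theorem, a projective $R$-module of finite rank at least $2$
has a summand isomorphic to $R$. If $n>0$, let $a$ generate such a summand. By
perfectness there is a vector $b$ with $\omega(a,b)=1$. Split off $Ra\oplus Rb$
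orthogonally and use induction.
\end{proof}

Isotropic summands containing $J$ lie in $J^\perp$, and they correspond
bijectively to the isotropic summands of $J^\perp/J$. The next convention turns
some canonical isomorphisms into equalities, by remembering how each quotient
was formed.

\begin{convention}\label{strict}
We replace $\cL$ and $\cS$ by the following equivalent small groupoids. An
object consists of an integer $k\ge0$, a pair of submodules $N\subseteq M$ of
$R^k$, and a form that makes $M/N$ linear or symplectic, respectively. A
morphism is a form-preserving isomorphism of the quotients. The submodules of
the object $(N,M)$ are the pairs $(N,M')$ with $N\subseteq M'\subseteq M$. The
quotient of $(N,M'')$ by $(N,M')$ is $(M',M'')$. Direct sums are formed
entrywise in $R^k\oplus R^l=R^{k+l}$.
\end{convention}

Now $\oplus$ is strictly associative, and the object with $k=0$ is a strict
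unit. Moreover, for isotropic summands $I\subseteq J$ of $X$ and $K$ of $Y$, we
have equalities of objects
\begin{equation}\label{equalities}
0^\perp/0=X,\qquad
\frac{(J/I)^\perp}{J/I}=\frac{J^\perp}{J},\qquad
\frac{(J\oplus K)^\perp}{J\oplus K}=\frac{J^\perp}{J}\oplus\frac{K^\perp}{K}.
\end{equation}

\subsection{Steinberg modules as spaces of cycles}

\begin{definition}
Let $X\in\cG$ have height $n$. A \emph{flag} in $X$ is a chain
$0=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_s$ of isotropic summands. It is
a \emph{chamber} if $s=n$, in which case $J_i$ has rank $i$. Let $\Ch(X)$ be
the vector space with basis the chambers of $X$. Let $\partial_i$ be the linear
map from $\Ch(X)$ to the span of all flags that deletes $J_i$. Call $i$
\emph{admissible} for $X$ if
\[
1\le i\le n-1\quad(X\text{ linear}),\qquad\qquad
1\le i\le n\quad(X\text{ symplectic}).
\]
\end{definition}

The members $J_i$ of a chamber with $i$ admissible are the vertices of a
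top-dimensional simplex of $\cT(X)$ or $\cT^\omega(X)$. So $\Ch(X)$ is the top
group of augmented simplicial chains, and the boundary map is the alternating
sum of the admissible $\partial_i$. Flags in the image of $\partial_i$ omit
exactly the rank $i$, so different $\partial_i$ cannot cancel each other.
Writing $\St(X)$ for the Steinberg module in both cases, we conclude that
\begin{equation}\label{cycles}
\St(X)=\{x\in\Ch(X)\mid \partial_i x=0\text{ for all admissible }i\}.
\end{equation}
This also holds in height $0$, where we denote the unique chamber by $1$.

\section{Algebraic structure of Steinberg modules}\label{SecFlags}

We now define shuffles and cuts, show that they preserve the subspaces
\eqref{cycles}, and record the identities between them. Throughout, $X$ and $Y$
are objects of $\cG$ of heights $m$ and $n$.

\subsection{Structure maps}

For a word $w=w_1w_2\cdots$ in the positive integers, let $\inv(w)$ be the
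number of pairs $s<t$ with $w_s>w_t$.

\begin{definition}
Let $c=(J_a)_{a=0}^m$ and $e=(K_b)_{b=0}^n$ be chambers of $X$ and $Y$. Given a
word $w$ consisting of $m$ ones and $n$ twos, let $w(c,e)$ be the chamber of
$X\oplus Y$ whose $t$th member is $J_a\oplus K_b$, where $w_1\cdots w_t$
contains $a$ ones and $b$ twos. The \emph{shuffle product} is the linear map
\[
*\colon\Ch(X)\otimes\Ch(Y)\longrightarrow\Ch(X\oplus Y),\qquad
c*e=\sum_w(-1)^{\inv(w)}\,w(c,e).
\]
\end{definition}

\begin{example}
If $m=n=1$, then
\[
(0\subset J)*(0\subset K)
=(0\subset J\oplus0\subset J\oplus K)-(0\subset 0\oplus K\subset J\oplus K).
\]
\end{example}

\begin{definition}
Let $J$ be an isotropic summand of $X$. The \emph{cut} of a flag
$c=(J_0\subset\dots\subset J_s)$ at $J$ is
\[
\Delta_J\,c=(J_0\subset\dots\subset J_r)\otimes(J_r/J\subset\dots\subset J_s/J)
\]
if $J=J_r$ for some $r$, and is zero otherwise. It gives a linear map
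\[
\Delta_J\colon\Ch(X)\longrightarrow\Ch(J)\otimes\Ch(J^\perp/J).
\]
\end{definition}

Both maps are natural for isomorphisms. For a given $x\in\Ch(X)$, only finitely
many $\Delta_Jx$ are nonzero.

\begin{proposition}\label{preserve}
Let $x\in\St(X)$ and $y\in\St(Y)$. Then
\begin{enumerate}
\item $x*y\in\St(X\oplus Y)$, and
\item $\Delta_Jx\in\St(J)\otimes\St(J^\perp/J)$ for every isotropic summand $J$
of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $t$ be admissible for $X\oplus Y$, and extend $w(-,-)$ bilinearly. We
must show that $\sum_w(-1)^{\inv(w)}\partial_t\,w(x,y)=0$.

If $t<m+n$ and $w_t\neq w_{t+1}$, then exchanging these two letters reverses
the sign and changes only the $t$th member of each chamber $w(c,e)$. Such words
cancel in pairs.

For every other word, either $w_t=w_{t+1}$, or $t=m+n$ and $\cG=\cS$. Suppose
that $w_t$ is the $a$th one in $w$. Then $a$ is admissible for $X$, since in
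the linear case another one follows it. Also, $J_a$ is used only in the $t$th
member of $w(c,e)$. So $\partial_t\,w(-,-)$ factors through
$\partial_a\otimes\id$, and it vanishes on $x\otimes y$. If $w_t$ is a two, the
same argument applies with $Y$ in place of $X$.

(2) Let $J$ have rank $r$, let $i$ be admissible for $J$, and let $j$ be
admissible for $J^\perp/J$. Then $i$ and $r+j$ are admissible for $X$, and both
differ from $r$. Deleting a member of rank other than $r$ does not affect
whether a flag contains $J$. Hence
\[
(\partial_i\otimes\id)\Delta_Jx=\Delta_J\partial_ix=0
\quad\text{and}\quad
(\id\otimes\partial_j)\Delta_Jx=\Delta_J\partial_{r+j}x=0.
\]
So $\Delta_Jx$ lies in both $\St(J)\otimes\Ch(J^\perp/J)$ and
$\Ch(J)\otimes\St(J^\perp/J)$. The intersection of these subspaces is
$\St(J)\otimes\St(J^\perp/J)$.
\end{proof}

\subsection{Compatibility of the structure maps}

Give $\Ch(X)$ degree equal to the height of $X$, and multiply tensors by the
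rule
\[
(x'\otimes x'')*(y'\otimes y'')=(-1)^{|x''||y'|}(x'*y')\otimes(x''*y'').
\]

\begin{proposition}\label{identities}
The following hold for $x\in\Ch(X)$ and $y\in\Ch(Y)$.
\begin{enumerate}
\item The product $*$ is associative, with unit $1$.
\item The isomorphism $\theta\colon X\oplus Y\to Y\oplus X$ that swaps the
factors satisfies $\theta(x*y)=(-1)^{mn}\,y*x$.
\item For isotropic summands $I\subseteq J$ of $X$,
\[
(\Delta_I\otimes\id)\Delta_Jx=(\id\otimes\Delta_{J/I})\Delta_Ix.
\]
Also $\Delta_0x=1\otimes x$, and $\Delta_Xx=x\otimes1$ if $X$ is linear.
\item For isotropic summands $J$ of $X$ and $K$ of $Y$,
\[
\Delta_{J\oplus K}(x*y)=\Delta_Jx*\Delta_Ky,
\]
and $\Delta_Q(x*y)=0$ if $Q$ is not of the form $J\oplus K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By linearity we may take $x$ and $y$ to be chambers $c=(J_a)$ and $e=(K_b)$.

(1) Either bracketing of a product of three chambers is the sum, over words $w$
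in the letters $1,2,3$, of $(-1)^{\inv(w)}$ times the chamber that advances in
the $w_t$th factor at step $t$. The statement about the unit is clear.

(2) Let $\bar w$ be $w$ with its ones and twos exchanged. Then
$\theta(w(c,e))=\bar w(e,c)$ and $\inv(w)+\inv(\bar w)=mn$.

(3) Both sides vanish unless $c$ contains $I$ and $J$, and then both cut $c$
into the same three pieces. The last two formulas hold by definition.

(4) Every member of $w(c,e)$ has the form $J_a\oplus K_b$. This proves the
second claim. It also shows that both sides of the first vanish unless $J=J_a$
and $K=K_b$ for some $a$ and $b$. In that case, write
$\Delta_Jc=c'\otimes c''$ and $\Delta_Ke=e'\otimes e''$. The chamber $w(c,e)$
contains $J\oplus K$ exactly when $w=w'w''$ with $w'$ consisting of $a$ ones
and $b$ twos. For such a word,
\begin{align*}
\Delta_{J\oplus K}\,w(c,e)&=w'(c',e')\otimes w''(c'',e''),\\
\inv(w)&=\inv(w')+\inv(w'')+(m-a)b.
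\end{align*}
Since $|c''|=m-a$ and $|e'|=b$, summing over $w'$ and $w''$ gives the formula.
\end{proof}

\section{Algebraic structure on homology}\label{SecHomology}

We next carry these operations over to the bar complexes and then take
homology. Our simplicial vector spaces have an extra grading by height. Their
tensor product is formed in each simplicial degree separately, and its symmetry
has the sign $(-1)^{mn}$ on heights $m$ and $n$.

\subsection{A simplicial comodule algebra}

\begin{definition}
Let
\[
C_p(\cG)=\bigoplus_{\sigma=(X_0\to\dots\to X_p)}\St(X_0),
\]
where $\sigma$ runs over the $p$-simplices of the nerve of $\cG$. Write
$(\sigma;x)$ for the element $x$ in the summand of $\sigma$, and grade by the
height of $X_0$. Faces and degeneracies act on $\sigma$ as in the nerve. They
leave $x$ unchanged, except that $d_0$ transports $x$ along $X_0\to X_1$. Put
$B_\bullet=C_\bullet(\cL)$ and $A_\bullet=C_\bullet(\cS)$.
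\end{definition}

This is the standard complex for the homology of a groupoid with coefficients.
Restricting to a skeleton of $\cG$ does not change its homology, and gives the
direct sum of the bar complexes of the automorphism groups. Using
Lemma~\ref{modules}(2), we obtain
\[
H_*(B_\bullet)=\bB\quad\text{and}\quad H_*(A_\bullet)=\bA.
\]

Two $p$-simplices $\sigma$ and $\tau$ have a termwise sum $\sigma\oplus\tau$.
An isotropic summand $J$ of $X_0$ has an image in every $X_i$, so $\sigma$
induces $p$-simplices
\[
\sigma_J=(J\to\cdots)\ \text{in }\cL
\quad\text{and}\quad
\sigma^J=(J^\perp/J\to\cdots)\ \text{in }\cG.
\]
By Convention~\ref{strict} and \eqref{equalities}, we have $\sigma^0=\sigma$,
and $\sigma_{X_0}=\sigma$ in the linear case. For the same reason,
\begin{gather}
(\sigma_J)_I=\sigma_I,\qquad
(\sigma_J)^I=(\sigma^I)_{J/I},\qquad
\sigma^J=(\sigma^I)^{J/I}\qquad\text{for }I\subseteq J,\label{twocuts}\\
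(\sigma\oplus\tau)_{J\oplus K}=\sigma_J\oplus\tau_K,\qquad
(\sigma\oplus\tau)^{J\oplus K}=\sigma^J\oplus\tau^K.\label{cutsum}
\end{gather}
We abbreviate $\sum(\sigma;x)\otimes(\tau;y)$ to
$(\sigma,\tau;\sum x\otimes y)$, and similarly for three factors.

\begin{definition}\label{maps}
Using Proposition~\ref{preserve}, define
\begin{align*}
\mu&\colon C_p(\cG)\otimes C_p(\cG)\longrightarrow C_p(\cG),
&\mu(\sigma,\tau;x\otimes y)&=(\sigma\oplus\tau;x*y),\\
\Delta&\colon C_p(\cG)\longrightarrow B_p\otimes C_p(\cG),
&\Delta(\sigma;x)&=\sum_J(\sigma_J,\sigma^J;\Delta_Jx).
\end{align*}
The unit $\eta\colon\bk\to C_p(\cG)$ sends $1$ to the constant simplex on the
unit object, with coefficient $1$. The counit $\epsilon\colon B_p\to\bk$ sends
$(\sigma;x)$ to $x\in\bk$ in height $0$, and vanishes in positive height.
\end{definition}

These maps preserve height. They are simplicial because all the constructions
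are natural for isomorphisms. (To see that $\Delta$ commutes with $d_0$,
reindex the sum by the image of $J$ in $X_1$.)

\begin{proposition}\label{simplicial}
The maps of Definition~\ref{maps} make $B_\bullet$ a simplicial bialgebra and
$A_\bullet$ a simplicial comodule algebra over $B_\bullet$.
\end{proposition}

\begin{proof}
We check the axioms for both values of $\cG$ at once. The product is
associative and unital because $\oplus$ and $*$ are.

By \eqref{twocuts} and Proposition~\ref{identities}(3), both
$(\Delta\otimes\id)\Delta$ and $(\id\otimes\Delta)\Delta$ send $(\sigma;x)$ to
\[
\sum_{I\subseteq J}
\bigl(\sigma_I,(\sigma_J)^I,\sigma^J;(\Delta_I\otimes\id)\Delta_Jx\bigr).
\]
Only the term $J=0$ of $\Delta(\sigma;x)$ survives $\epsilon\otimes\id$, and it
gives $(\sigma;x)$. In the linear case, only the term $J=X_0$ survives
$\id\otimes\epsilon$, and it also gives $(\sigma;x)$. So $\Delta$ is
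coassociative and counital.

By \eqref{cutsum} and Proposition~\ref{identities}(4),
\[
\Delta(\sigma\oplus\tau;x*y)
=\sum_{J,K}\bigl(\sigma_J\oplus\tau_K,\sigma^J\oplus\tau^K;
\Delta_Jx*\Delta_Ky\bigr)
=\Delta(\sigma;x)\cdot\Delta(\tau;y).
\]
Finally, $\Delta(1)=1\otimes1$, and $\epsilon$ is a homomorphism of unital
algebras because heights add.
\end{proof}

Commutativity is the only axiom that requires a homotopy.

\begin{lemma}\label{commutative}
The product $\mu$ is chain homotopic to its composite $\mu'$ with the symmetry
of $C_\bullet(\cG)\otimes C_\bullet(\cG)$.
\end{lemma}

\begin{proof}
Let $\sigma=(X_0\to\dots\to X_p)$ and $\tau=(Y_0\to\dots\to Y_p)$.
Proposition~\ref{identities}(2) gives
$\mu'(\sigma,\tau;x\otimes y)=(\tau\oplus\sigma;\theta(x*y))$. The natural
isomorphism $\theta$ yields the usual prism operator $h$, which sends
$(\sigma,\tau;x\otimes y)$ to
\[
\sum_{i=0}^p(-1)^i\bigl(X_0\oplus Y_0\to\dots\to X_i\oplus Y_i
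\xrightarrow{\ \theta\ }Y_i\oplus X_i\to\dots\to Y_p\oplus X_p;\ x*y\bigr).
\]
It satisfies $dh+hd=\mu'-\mu$.
\end{proof}

\subsection{The comodule algebra structure on $\bA$}

We use the following classical fact; see \cite[Section 5]{EM} and
\cite[Sections 3.6 and 8.5]{Weibel}.

\begin{theorem}[Eilenberg--Zilber, K\"unneth]\label{EZ}
For simplicial vector spaces $U_\bullet$ and $V_\bullet$ over a field, the
Eilenberg--Zilber map induces a natural isomorphism
\[
H_*(U_\bullet)\otimes H_*(V_\bullet)\cong H_*(U_\bullet\otimes V_\bullet).
\]
It is associative and unital. It commutes with interchanging the factors, where
the interchange on $H_i\otimes H_j$ carries the sign $(-1)^{ij}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{EZ}, homology is a strong symmetric monoidal functor from
height-graded simplicial vector spaces to bigraded vector spaces with the sign
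rule $(-1)^{mn+ij}$. Such a functor preserves bialgebras and comodule algebras.
So Proposition~\ref{simplicial} makes $\bB$ a bialgebra and $\bA$ a comodule
algebra over it. Both are graded-commutative by Lemma~\ref{commutative}.

It remains to find an antipode. The zero module has trivial automorphism group,
so the height $0$ part of $\bB$ is $\bk$. Hence $u=\eta\epsilon-\id$ vanishes
in height $0$, and its $k$th convolution power $u^k$ vanishes in heights below
$k$. The locally finite sum $\sum_{k\ge0}u^k$ is then a convolution inverse of
$\id=\eta\epsilon-u$.
\end{proof}

\begin{remark}
The papers \cite{AMP,BCGP,PPaction} use the sign rule $(-1)^{(m+i)(n+j)}$. To
obtain the theorem in that convention, multiply the components of $\mu$ and
$\Delta$ involving the ordered pair of bidegrees $(m,i)$, $(n,j)$ by
$(-1)^{mj}$.
\end{remark}

\section{Comparison with apartment classes}\label{SecCompare}

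We finish by identifying our maps with the earlier ones. It follows that the
applications in \cite{MPP} hold for the structure constructed here.

\begin{proposition}\label{compare}
The products, the coproduct and the coaction constructed above agree with those
of \cite[Section 4]{MPP}, both on Steinberg modules and on homology.
\end{proposition}

\begin{proof}
Chambers, shuffles and cuts are unchanged by tensoring with $F$, so for the
Steinberg modules we may work with vector spaces. Let $[v]$ be the unique
chamber of the linear space $Fv$. For a basis $a,b$ of a symplectic plane, let
$[a,b]=(0\subset Fa)-(0\subset Fb)$. Expanding the products
\[
[v_1]*\dots*[v_n]\quad\text{and}\quad[a_1,b_1]*\dots*[a_n,b_n]
\]
gives the signed sums of coordinate flags indexed by $S_n$ and by
$S_2\wr S_n$. These are the apartment classes $[v_1,\dots,v_n]$ and
$[a_1,b_1,\dots,a_n,b_n]$. By associativity, $*$ concatenates apartment
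classes.

Write $\Delta=\sum_J\Delta_J$. In height one,
\[
\Delta[v]=[v]\otimes1+1\otimes[v]
\quad\text{and}\quad
\Delta[a,b]=([a]-[b])\otimes1+1\otimes[a,b].
\]
Proposition~\ref{identities}(4) now gives
\begin{align*}
\Delta[v_1,\dots,v_n]
&=\sum_{T}\sgn(T)\prod_{i\in T}[v_i]\otimes\prod_{i\notin T}[v_i],\\
\Delta[a_1,b_1,\dots,a_n,b_n]
&=\sum_{T}\sgn(T)\prod_{i\in T}([a_i]-[b_i])\otimes\prod_{i\notin T}[a_i,b_i].
\end{align*}
Here $T$ runs over the subsets of $\{1,\dots,n\}$, and $\sgn(T)$ is the sign of
the shuffle that moves $T$ to the front. The products are $*$-products in
increasing order of $i$, and vectors in the second factor are read in
$J^\perp/J$. These are the defining formulas of \cite[Section 4.1]{MPP}.
Apartment classes span the Steinberg modules by the Solomon--Tits theorem
\cite{Solomon}, so the maps agree.

On homology, $\mu$ is induced by block sum and $*$. The map $\Delta$ factors
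through
\[
\bigoplus_\sigma\bigoplus_J\St(J)\otimes\St(J^\perp/J).
\]
This is the bar complex of $\cG$ with coefficients in the inner sum. It is also
the bar complex of the groupoid of pairs $(X,J)$, whose automorphism groups are
the parabolic stabilizers. Passing from the first description to the second is
Shapiro's isomorphism, and $(\sigma,J)\mapsto(\sigma_J,\sigma^J)$ is the
projection to the Levi subgroup. So $\Delta$ induces the map defined in
\cite[Section 4.3]{MPP}.
\end{proof}

\begin{remark}
Section~\ref{SecFlags} works equally well over $\Z$. The intersection at the
end of the proof of Proposition~\ref{preserve} needs only flatness, and all the
groups involved are free abelian. By the Solomon--Tits theorem, the Steinberg
modules commute with change of coefficients. So Propositions~\ref{preserve}
and~\ref{identities} give the equivariant identities of
\cite[Section 4.2]{MPP} over any commutative coefficient ring. These are the
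identities used there to study congruence subgroups.
\end{remark}

\end{document}
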